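\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\PW}{\mathcal P}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{ip}{Inverse Problem}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Sharp uniform stability and solvability of partial inverse problems\\ for Sturm-Liouville operators with a discontinuity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} A complex-valued Sturm-Liouville potential is recovered from a subspectrum on one side of an arbitrarily placed discontinuity. We give necessary and sufficient conditions for uniqueness, for Lipschitz stability and for local solvability. These conditions do not involve the potential, and multiple eigenvalues are allowed. Stability and local solvability are uniform on bounded sets. On the ball $\|q\|_{L_2}\le Q$, the Lipschitz constant is at most $\exp(CQ^{2/3})$ and the radius of solvability is at least $\exp(-CQ^{2/3})$. The exponent $2/3$ is optimal already for real potentials. Moreover, local solvability implies solvability for an open dense set of data. Whenever the unknown part is at most one half of the interval, an explicit subspectrum has all these properties.

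\vspace{1cm}

{\large\bf 1. Introduction}

\bigskip

The subject of this paper is the boundary value problem $L$:
\begin{gather}
-y''+q(x)y=zy,\quad 0<x<1,\qquad z=\la^2, \label{eqv}\\
y'(0)-h_1y(0)=0,\qquad y'(1)+h_2y(1)=0, \label{bc}\\
y(d+0)=a_1y(d-0),\qquad y'(d+0)=a_1^{-1}y'(d-0)+a_2y(d-0). \label{jc}
\end{gather}
The numbers $d\in(0,1)$ and $a_1>0$ are fixed. The potential $q\in L_2(0,1)$ and the numbers $h_1,h_2,a_2$ are complex. Put
$$
d_1=d,\quad d_2=1-d,\quad q_1(x)=q(x),\quad q_2(x)=q(1-x),\quad
\om_j=h_j+\frac12\int_0^{d_j}q_j(x)\,dx,
$$
where $q_j$ is considered on $(0,d_j)$. We want to find $q_1$ and $h_1$ from a part of the spectrum.

Uniqueness theorems of this kind go back to Hochstadt and Lieberman \cite{HL78} and, for discontinuous problems, to Hald \cite{Hald84}. Parts of spectra were used by Gesztesy and Simon \cite{GS00}. Horv\'ath \cite{Hor05} related uniqueness to the closedness of exponential systems built from the eigenvalues, and Horv\'ath and Kiss \cite{HK10,HK11} studied stability in terms of such systems. Existence criteria, which are checked on auxiliary objects computed from the data, can be found in \cite{HM04,YB2}.

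Yang and Bondarenko \cite{YB} proved local solvability and stability for real problems \eqref{eqv}-\eqref{jc} with $d=1/2$. For $d<1/2$, they assumed that a system of vector-functions, depending on $L$, is a Riesz basis, and they verified this for $d=1/4$. Xu, Yang and Bondarenko \cite{XYB} extended these local results to complex coefficients, to errors in $q_2$ and $h_2$, and to pairs of subspectra (see also \cite{Bond20}). Their constants depend on the individual problem. Stability uniform on balls was obtained by Bondarenko \cite{BondHL} for real coefficients, $d=1/2$, the whole spectrum and no discontinuity, with an unspecified constant. It is noted in \cite{BondHL} that multiple eigenvalues prevent the method from being used in the non-self-adjoint case.

We proceed to the exact statements. Fix a nonempty set $I\subset\mathbb N_0:=\mathbb N\cup\{0\}$. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $d$, $a_1$ and $I$. Let $L^0$ be the problem with $q=0$, $h_1=h_2=a_2=0$. Denote its eigenvalues by $z_n^0=(\la_n^0)^2$, $0=\la_0^0<\la_1^0<\dots$, and its real normalized eigenfunctions by $e_n$.

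By a {\it subspectrum} of $L$ we mean a sequence $\Lambda=\{z_n\}_{n\in I}$ of its eigenvalues, in which no value occurs more often than its algebraic multiplicity and $\sup|z_n-z_n^0|<\infty$. Every subspectrum has the form (see Lemma~\ref{lem:eig})
\begin{equation}\label{asympt}
z_n=z_n^0+\ga_n+\be_n,\quad \{\be_n\}\in l_2(I),\qquad
\ga_n:=\om_1e_n^2(0)+\om_2e_n^2(1)+a_1a_2e_n^2(d-0).
\end{equation}
An arbitrary collection $S=(q_2,h_2,a_2,\om_1,\{\be_n\}_{n\in I})\in L_2(0,d_2)\times\mathbb C^3\times l_2(I)$ will be called {\it data}. The distance between data is
$$
\rho(S,\tilde S)=\|q_2-\tilde q_2\|_{L_2}+|h_2-\tilde h_2|+|a_2-\tilde a_2|+|\om_1-\tilde\om_1|+\|\{\be_n-\tilde\be_n\}\|_{l_2(I)}.
$$

\begin{ip}\label{ip:1}
For given data $S$, find $q_1$ and $h_1$ with the prescribed value of $\om_1$, such that the sequence \eqref{asympt} is a subspectrum of $L$.
\end{ip}

Such a problem $L$ is called a {\it solution} for $S$. The pair $(L,S)$ is called {\it self-adjoint} if $L$ has real coefficients and $z_n$ is its $n$-th eigenvalue in increasing order for all $n\in I$. When $d=1/2$ and $I=\mathbb N_0$, the differences $z_n-z_n^0$ converge along even and odd $n$ to
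$$
\frac{4(\om_1+a_1^2\om_2+a_1a_2)}{1+a_1^2}\quad\text{and}\quad\frac{4(a_1^2\om_1+\om_2)}{1+a_1^2},
$$
respectively. So in this case $\om_1$ and $a_2$ are found from the spectrum and $\om_2$ by linear formulas. Thus Inverse Problem~\ref{ip:1} covers both inverse problems of \cite{YB}.

For $R\ge1$, define
$$
B_R=\{L\colon \|q\|_{L_2}\le R^{3/2},\ |h_1|\le R,\ |h_2|\le R,\ |a_2|\le R\}.
$$
By Lemma~\ref{lem:eig}, there is $A=A(d,a_1)$ such that the eigenvalues of every $L\in B_R$ admit a numbering with
\begin{equation}\label{reg}
|z_n-z_n^0|\le AR^2.
\end{equation}
For real $L$, the increasing numbering has this property. We write $(L,S)\in\mathfrak B_R$ if $L\in B_R$ is a solution for $S$ and \eqref{reg} holds for $n\in I$. Every pair of data and its solution belongs to some $\mathfrak B_R$.

Our conditions concern only the system
$$
\mathcal C_I=\{\cos\la_n^0t\}_{n\in I}\quad\text{in }L_2(0,2d).
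$$
Recall that $\mathcal C_I$ is {\it complete}, a {\it frame}, a {\it Riesz sequence} or a {\it Riesz basis} exactly when the bounded operator
$$
\mathcal E\colon L_2(0,2d)\to l_2(I),\qquad \mathcal Ef=\Bigl\{\int_0^{2d}f(t)\cos\la_n^0t\,dt\Bigr\}_{n\in I},
$$
is injective, bounded from below, surjective or bijective, respectively. The main result is as follows.

\begin{thm}\label{thm:main}
{\rm(i) Uniqueness.} If $\mathcal C_I$ is complete, then any data have at most one solution. Otherwise, any solvable data have infinitely many solutions.

{\rm(ii) Stability.} If $\mathcal C_I$ is a frame, then for all $R\ge1$ and all $(L,S),(\tilde L,\tilde S)\in\mathfrak B_R$,
\begin{equation}\label{est}
\|q_1-\tilde q_1\|_{L_2}+|h_1-\tilde h_1|\le e^{CR}\rho(S,\tilde S).
\end{equation}
Otherwise, Lipschitz stability fails near every solution: for any pair $(L,S)$ and any $\eps>0$, there is a pair $(\tilde L,\tilde S)$ with the same $q_2,h_2,a_2,\om_1$, such that $0<\|q_1-\tilde q_1\|_{L_2}<\eps$ and $\rho(S,\tilde S)\le\eps\|q_1-\tilde q_1\|_{L_2}$.

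{\rm(iii) Local solvability.} If $\mathcal C_I$ is a Riesz sequence and $(L,S)\in\mathfrak B_R$, then any data $\tilde S$ with $\rho(S,\tilde S)\le e^{-CR}$ have a solution $\tilde L$ satisfying \eqref{est}. If, in addition, $(L,S)$ is self-adjoint and $\tilde S$ is real, then $(\tilde L,\tilde S)$ can be chosen self-adjoint. If $\mathcal C_I$ is not a Riesz sequence, then for any fixed $q_2,h_2,a_2,\om_1$ the set of $\{\be_n\}$ for which a solution exists has empty interior in $l_2(I)$.
\end{thm}

The alternative in part (iii) has a global counterpart.

\begin{thm}\label{thm:glob}
Let $\mathcal C_I$ be a Riesz sequence. Then, for any fixed $q_2,h_2,a_2,\om_1$, the set of $\{\be_n\}$ for which Inverse Problem~\ref{ip:1} has a solution is open and dense in the complex space $l_2(I)$.
\end{thm}

For every $d$, $a_1$ and $I$, the dependence on $R$ in Theorem~\ref{thm:main} is optimal up to the value of $C$, in the following sense.

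\begin{thm}\label{thm:sharp}
For all sufficiently large $R$:

{\rm(a)} there are self-adjoint pairs $(L,S),(\tilde L,\tilde S)\in\mathfrak B_R$, such that $\|q_1-\tilde q_1\|_{L_2}>e^{cR}\rho(S,\tilde S)$;

{\rm(b)} there are a self-adjoint pair $(L,S)\in\mathfrak B_R$ and real data $\tilde S$ with $\rho(S,\tilde S)\le e^{-cR}$, such that $\tilde S$ belongs to no self-adjoint pair.

\noindent In these examples, $h_1=h_2=a_2=0$.
\end{thm}

Thus, if $\mathcal C_I$ is a frame and $h_1,h_2,a_2$ are bounded, the best Lipschitz constant on the ball $\|q\|_{L_2}\le Q$ lies between $\exp(cQ^{2/3})$ and $\exp(CQ^{2/3})$ for large $Q$. Finally, for $d\le1/2$ all the conditions of Theorem~\ref{thm:main} can be met at once.

\begin{thm}\label{thm:basis}
Let $0<d\le1/2$ and $I_d=\bigl\{\lfloor\frac k{2d}+\frac12\rfloor\colon k\in\mathbb N_0\bigr\}$. Then $\mathcal C_{I_d}$ is a Riesz basis for every $a_1>0$.
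\end{thm}

Since $I_{1/2}=\mathbb N_0$, Theorem~\ref{thm:main} contains Theorem~1 of \cite{YB} and makes its constants uniform. It extends the theorem of \cite{BondHL} to the non-self-adjoint case, to discontinuities and to subspectra. Part (i), together with Lemma~\ref{lem:key}(a), also shows that for a single subspectrum the completeness of cosines, used in \cite{XYB} as a sufficient condition for uniqueness, is necessary. That question was left open there. As far as we know, Theorem~\ref{thm:glob} and the sharp growth of the constants are new even for the classical Hochstadt-Lieberman problem. We do not find the best value of $C$, nor an explicit description of the exceptional set in Theorem~\ref{thm:glob}.

As in \cite{HL78,Hald84,Hor05,HK10}, we work with the Wronskian of solutions of two problems. However, we do not expand it in a basis built from the eigenvalues. We use instead that it is divisible by their canonical product up to a small error, a property which is insensitive to multiplicities.

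Section~2 contains estimates for the direct problem. The main equation is studied in Section~3. Theorems~\ref{thm:main}, \ref{thm:glob}, \ref{thm:sharp} and \ref{thm:basis} are proved in Sections~4, 5, 6 and 7, respectively.

\bigskip

{\large\bf 2. Preliminaries}

\bigskip

In this section, we trace the dependence on $R$ in the direct problem. Powers of $R$ are absorbed into $e^{CR}$, and the lemmas will be freely applied with $R$ replaced by a fixed multiple of $R$. Entire functions are written as functions of $z$, and a dot means $d/dz$. Exponential type and $L_2$-norms refer to the variable $\la$. A function {\it vanishes on a sequence} if each value is its zero of order at least the number of occurrences of that value.

Denote by $\PW_\sigma$ the Hilbert space of the functions
$$
F(z)=\int_0^\sigma f(t)\cos\la t\,dt,\qquad \|F\|:=\|f\|_{L_2(0,\sigma)}.
$$
By the Paley-Wiener theorem, it consists of the entire functions of type at most $\sigma$ that are square integrable on some horizontal line in the $\la$-plane. We regard $\mathcal E$ as the operator $F\mapsto\{F(z_n^0)\}_{n\in I}$ on $\PW_{2d}$.

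Identify $L$ with the vector $(q,h_1,h_2,a_2)$, normed by $\|q\|_{L_2}+|h_1|+|h_2|+|a_2|$. The set $B_R$ is convex, and its $1$-neighborhood lies in $B_{2R}$. By Cauchy's inequality, a holomorphic map bounded by $e^{CR}$ on $B_{2R}$ is Lipschitz on $B_R$ with the constant $e^{CR}$.

Let $\vv(x,z)$ and $s(x,z)$ satisfy \eqref{eqv}, \eqref{jc} and $\vv(0)=s'(0)=1$, $\vv'(0)=h_1$, $s(0)=0$. Put
$$
U(z)=\vv(1,z),\qquad \Delta(z)=\vv'(1,z)+h_2\vv(1,z).
$$
The eigenvalues are the zeros of $\Delta$, counted with multiplicities. The jump conditions preserve Wronskians, so
\begin{equation}\label{wr}
U(z)\bigl(s'(1,z)+h_2s(1,z)\bigr)-\Delta(z)s(1,z)=1.
\end{equation}
If $\vv_j$ solves $-y''+q_jy=zy$ on $[0,d_j]$ with $\vv_j(0)=1$, $\vv_j'(0)=h_j$, then
\begin{equation}\label{char}
\Delta=a_1\vv_1(d_1)\vv_2'(d_2)+a_1^{-1}\vv_1'(d_1)\vv_2(d_2)+a_2\vv_1(d_1)\vv_2(d_2).
\end{equation}

The upper index $0$ marks objects related to $L^0$. With $b_\pm=(a_1\pm a_1^{-1})/2$ and $\varkappa=b_-/b_+\in(-1,1)$, we have $\Delta^0=-b_+\la(\sin\la+\varkappa\sin(1-2d)\la)$. Hence
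\begin{equation}\label{phase}
\la_n^0+\alpha(2d\la_n^0)=\pi n,\qquad \alpha(v):=\arg(1+\varkappa e^{-iv}).
\end{equation}
The function $\alpha$ is smooth, odd and $2\pi$-periodic, $|\alpha|<\pi/2$, and
$\alpha'(v)=-\re\frac{\varkappa e^{-iv}}{1+\varkappa e^{-iv}}>-\frac12$.
So the numbers $\la_n^0$ are separated, and $|\la_n^0-\pi n|<\pi/2$. The explicit formulas give the standard bounds $|e_n(x)|\le C$, $c\le|\dot\Delta^0(z_n^0)|\le C$, and $|\Delta^0|\ge c|\la|e^{|\im\la|}$ at a fixed distance from the points $\pm\la_n^0$.

Let $\delta(z)=\min_n|z-z_n^0|$. Factoring $z-z_n^0$, we see that $\delta(z)\ge|\la||\im\la|$. An interval of length $t\ge1$ contains at most $C\sqrt t$ points $z_n^0$. Therefore
\begin{equation}\label{sums}
\sum_{n\ge0}|z-z_n^0|^{-p}\le C\delta(z)^{1/2-p},\qquad \delta(z)\ge1,\quad p=1,2.
\end{equation}

Let $L\in B_R$. Gronwall's inequality for the vector $(y,y'/\la)$ gives
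\begin{equation}\label{gron}
|\vv|+|\vv'/\la|+|\la s|+|s'|\le C\exp\bigl(|\im\la|x+CR^{3/2}/|\la|\bigr),\qquad|\la|\ge R.
\end{equation}
By the maximum principle, $\vv,\vv',s,s'$ are bounded by $e^{CR}$ for $|\la|\le R$. Inserting \eqref{gron} into the Volterra equation for $\vv$, we get
\begin{equation}\label{first}
|\la||\vv-\vv^0|\le CR^{3/2}e^{|\im\la|x},\qquad|\Delta-\Delta^0|\le CR^{3/2}e^{|\im\la|},\qquad|\la|\ge R^{3/2}.
\end{equation}
One more iteration gives the usual representations (see \cite{FY01,YB})
\begin{equation}\label{repr}
\begin{aligned}
\vv_j(d_j,z)&=\cos\la d_j+\om_j\frac{\sin\la d_j}\la+\frac1\la\int_0^{d_j}K_{j1}(t)\sin\la t\,dt,\\
\vv_j'(d_j,z)&=-\la\sin\la d_j+\om_j\cos\la d_j+\int_0^{d_j}K_{j2}(t)\cos\la t\,dt.
\end{aligned}
\end{equation}
Here $\|K_{jk}\|_{L_2}\le e^{CR}$, since for real $\la$ each of the two integrals is a Fourier integral of $q_j$ plus $O(e^{CR}/(1+|\la|))$. By \eqref{char},
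\begin{equation}\label{Delta}
\Delta=\Delta^0+\Gamma+F,\qquad F\in\PW_1,\quad\|F\|\le e^{CR},
\end{equation}
where $\Gamma=\xi_+\cos\la+\xi_-\cos(1-2d)\la$ and $\xi_\pm=b_\pm(\om_2\pm\om_1)+a_2/2$.

If $y$ is an eigenfunction of $L$ with the eigenvalue $z$, Green's formula reads
\begin{equation}\label{green}
(z-z_n^0)\int_0^1ye_n\,dx=\int_0^1qye_n\,dx+h_1(ye_n)(0)+h_2(ye_n)(1)+a_1a_2(ye_n)(d-0).
\end{equation}
It follows that $\ga_n=-\Gamma(z_n^0)/\dot\Delta^0(z_n^0)$. Indeed, both sides are linear forms in $(\om_1,\om_2,a_2)$, and for $q=0$ both are the differential of the $n$-th eigenvalue at $L^0$.

Let $\Sigma_n$ be the circle $|z|=(\la_n^0+\la_{n+1}^0)^2/4$, and let $D_n=\{|z-z_n^0|<c_0n\}$, $n\ge1$. We fix $c_0$ so small that $D_n$ lies between $\Sigma_{n-1}$ and $\Sigma_n$, well away from both, and $|\dot\Delta^0(z)/\dot\Delta^0(z_n^0)-1|\le1/4$ in $D_n$.

\begin{lem}\label{lem:eig}
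There are constants $A$ and $C_0$, such that the following holds for $L\in B_R$.

{\rm(a)} The eigenvalues can be numbered so that \eqref{reg} holds for all $n\ge0$. For real $L$, one can take the increasing numbering.

{\rm(b)} Let $N\ge C_0R^2$. There are $N+1$ eigenvalues inside $\Sigma_N$, one eigenvalue $z_n$ in each $D_n$ with $n>N$, and no others. The numbers $\be_n=z_n-z_n^0-\ga_n$ satisfy $\|\{\be_n\}_{n>N}\|_{l_2}\le e^{CR}$, and
\begin{equation}\label{lip}
|z-z_n|\le C|\Delta(z)|,\qquad z\in D_n,\quad n>N.
\end{equation}

{\rm(c)} $|\vv_1(d,z)|\ge e^{-CR}$ for $\im\la\ge C_0R$.
\end{lem}

\begin{proof}
(b) For $n\ge CR^{3/2}$, the estimate \eqref{first} allows us to apply Rouch\'e's theorem on $\Sigma_n$ and on $\partial D_n$. It also gives $|\dot\Delta-\dot\Delta^0|\le CR^{3/2}/n$ in $D_n$. So $|\dot\Delta/\dot\Delta^0(z_n^0)-1|\le1/2$ there, and \eqref{lip} follows. Taking $z=z_n^0$, we get
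\begin{equation}\label{high}
|z_n-z_n^0|\le CR^{3/2},\qquad n\ge CR^{3/2}.
\end{equation}
By \eqref{Delta} and Taylor's formula, $\Delta(z_n^0+\ga_n)=F(z_n^0)+O(e^{CR}/n)$. Now \eqref{lip} and Bessel's inequality give the bound for $\{\be_n\}$.

(a) Let $z$ be an eigenvalue with $\delta=\delta(z)\ge1$. Expand its eigenfunction in $\{e_n\}$. By \eqref{green}, Bessel's inequality and \eqref{sums},
$$
\|y\|_\infty\le C\bigl(R^{3/2}\delta^{-3/4}+R\delta^{-1/2}\bigr)\|y\|_\infty.
$$
Hence $\delta\le CR^2$. So, for large $C_1$, no problem $tL$ with $t\in\mathbb C$, $|t|\le2$, has an eigenvalue $\la^2$ with $\la$ in the region
$$
\Omega=\{\im\la\ge C_1,\ |\la|\im\la\ge C_1R^2\}.
$$
For $\la\in\Omega$, the function $t\mapsto\log(\Delta_{tL}/\Delta^0)$ is holomorphic in $|t|\le2$ and vanishes at $t=0$. Its real part is bounded from above by means of \eqref{gron}. The Borel-Carath\'eodory inequality yields
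\begin{equation}\label{log}
|\log(\Delta/\Delta^0)|\le C(1+R^{3/2}/|\la|),\qquad\la\in\Omega,
\end{equation}
for a branch of the logarithm which is continuous in $\Omega$.

Write the eigenvalues as $\la_n^2$ with $0\le\re\la_0\le\re\la_1\le\dots$. For $n\ge CR^{3/2}$, this agrees with the numbering in \eqref{high}. Let $\nu(T)$ be the number of indices with $\re\la_n<T$. Take $T\ge C_2R$, different from all $\re\la_n$, and put $Y=C_1(1+R^2/T)$. We choose $C_2$ so large that $T\ge4Y+2R$. Then $2\pi\nu(T)$ is the increment of $\arg\Delta$ along the polygonal line with the vertices $T$, $T+iT$, $-T+iT$, $-T$ in the $\la$-plane.

The part of this line with $\im\la\ge Y$ lies in $\Omega$. There $\Delta^0/(\la e^{-i\la})$ is close to a nonzero constant, so by \eqref{log} this part contributes $2T+O(Y)$. For each of the two remaining segments, put $\la_*=\pm T+iY$. By Backlund's argument (Jensen's formula applied to the real part of $\Delta/\Delta(\la_*^2)$ on the segment, see \cite[Section~9.4]{Tit}), its contribution is at most
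$$
C+C\log\max_{|\la-\la_*|\le2Y}|\Delta(\la^2)/\Delta(\la_*^2)|
$$
in modulus. This is $O(Y)$ by \eqref{gron} and \eqref{log}. Thus
$$
|\nu(T)-T/\pi|\le C(1+R^2/T),\qquad T\ge C_2R.
$$
Recall also that $\pm\la_n\notin\Omega$. If $\re\la_n\le C_2R$, it follows that $n\le CR$ and $|z_n|+z_n^0\le CR^2$. Otherwise $|\la_n-\la_n^0|\le C(1+R^2/|\la_n|)$, whence $|z_n-z_n^0|\le C(n+R^2)$. Together with \eqref{high}, this proves (a).

(c) Apply the proof of \eqref{log} to the problem on $(0,d)$ with the condition $y(d)=0$. It gives the same bound for $\log(\vv_1(d,z)/\cos\la d)$.
\end{proof}

We take $C_0$ large compared with $A$. Then, for $(L,S)\in\mathfrak B_R$ and $N\ge C_0R^2$, the term $z_n$ of the subspectrum lies inside $\Sigma_N$ if $n\le N$, and in $D_n$ if $n>N$. Put
$$
\tau=C_0R,\qquad\ell=\{\la\colon\im\la=\tau\}.
$$
By Plancherel's theorem,
\begin{equation}\label{planch}
c\|F\|\le\|F\|_{L_2(\ell)}\le e^{CR}\|F\|,\qquad F\in\PW_2.
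\end{equation}

\bigskip

{\large\bf 3. Main equation}

\bigskip

In this section, the inverse problem is reduced to a question on zeros of functions from $\PW_{2d}$.

For $u\in L_2(0,d)$, let $L_u$ be obtained from $L$ by replacing $q_1$ with $q_1+u$ and $h_1$ with $h_1-\frac12\int_0^du\,dx$. These are all the problems with the same $q_2,h_2,a_2,\om_1$ as $L$. Denote the corresponding functions by $\vv_u$, $U_u$, $\Delta_u$. The Wronskian $\vv\vv_u'-\vv'\vv_u$ has the same value at $x=d-0$ and at $x=1$. We denote this value by $g(u)$. Computing it at both points, we obtain {\it the main equation}
\begin{equation}\label{main}
g(u)=\int_0^du(x)\Bigl(\vv\vv_u-\frac12\Bigr)dx=U\Delta_u-U_u\Delta.
\end{equation}

The first lemma shows that $g(u)$ can serve as a coordinate in place of $u$. The contour integral in its proof comes from the method of spectral mappings \cite{FY01}. A related estimate with an unspecified constant was obtained in \cite{Bond24}.

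\begin{lem}\label{lem:g}
Let $L\in B_R$.

{\rm(a)} If $L_u\in B_R$, then $g(u)\in\PW_{2d}$ and $e^{-CR}\|u\|_{L_2}\le\|g(u)\|\le e^{CR}\|u\|_{L_2}$.

{\rm(b)} Let $\Psi$ be a holomorphic map of the unit ball of $L_2(0,d)$ into $\PW_{2d}$, with $\sup\|\Psi\|\le\eps\le e^{-CR}$. Then the equation $g(u)=\Psi(u)$ has a solution with $\|u\|_{L_2}\le e^{CR}\eps$. This solution is real if $L$ is real and $\Psi$ maps real functions to real functions.
\end{lem}

\begin{proof}
(a) By \eqref{gron} and \eqref{first}, the functions $\vv\vv_u-\cos^2\la x$, $0<x<d$, are $O(e^{CR}/(1+|\la|))$ for real $\la$. So they have norms at most $e^{CR}$ in $\PW_{2d}$. The upper bound follows from
\begin{equation}\label{split}
g(u)=\frac12\int_0^du(x)\cos2\la x\,dx+\int_0^du(x)(\vv\vv_u-\cos^2\la x)\,dx.
\end{equation}

For the lower bound, we work on $[0,d]$, taking values at $d$ from the left. Let $\psi$ solve \eqref{eqv} with $\psi(d)=0$, $\psi'(d)=-1$. Put $\Phi=\vv/\vv(d)$, define $\psi_u$ and $\Phi_u$ likewise, and set
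$$
\Xi=\Phi\psi_u-\Phi_u\psi,\qquad m=\Phi_u'(d)-\Phi'(d)=\frac{g(u)}{\vv(d)\vv_u(d)}.
$$
The solution $\Phi+\Phi'(d)\psi$ has the Cauchy data $(1,0)$ at $d$, so it is entire in $z$. Hence $\Xi-m\psi\psi_u$ is entire.

Fix $x\in(0,d)$. On the circles $|\la|=\pi k/d$, $k\to\infty$, the leading terms in $\Xi$ cancel, and $\Xi=O(1/z)$. On each ray with $0<\arg\la<\pi$,
$$
\Phi=e^{i\la(d-x)}\Bigl(1-\frac i{2\la}\int_x^dq_1\,dt+o(\la^{-1})\Bigr),\qquad
\psi=\frac{ie^{-i\la(d-x)}}{2\la}\Bigl(1+\frac i{2\la}\int_x^dq_1\,dt+o(\la^{-1})\Bigr),
$$
so $z\Xi\to-\frac12\int_x^du\,dt$. By dominated convergence, the integrals $\frac1{2\pi i}\oint m\psi\psi_u\,dz$ over the circles $|z|=(\pi k/d)^2$ have the same limit. Parametrize these circles by the upper semicircles in the $\la$-plane. The arcs with $\im\la\le\tau$ contribute $O(1/k)$. By Lemma~\ref{lem:eig}(c), the remaining arc can be replaced by its chord on $\ell$. Consequently,
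$$
\int_x^du(t)\,dt=\frac2{\pi i}\int_\ell m\,\psi(x)\psi_u(x)\,\la\,d\la,
$$
where $\ell$ is oriented from left to right. On $\ell$ we have $\la(\psi\psi_u)'=-\sin2\la(d-x)+O(e^{CR}/|\la|)$, uniformly in $x$. Truncate the integral and differentiate it in $x$. By Plancherel's theorem for the first term and the Cauchy-Schwarz inequality for the second, the derivatives converge in $L_2(0,d)$, and $\|u\|_{L_2}\le e^{CR}\|m\|_{L_2(\ell)}$. It remains to use Lemma~\ref{lem:eig}(c) and \eqref{planch}.

(b) On the unit ball, the map $g$ is bounded by $e^{CR}$ and is holomorphic for each fixed $z$. So it is holomorphic with values in $\PW_{2d}$. By \eqref{split}, $g'(0)$ is the sum of an isomorphism and a Hilbert-Schmidt operator. By (a), it is bounded from below by $e^{-CR}$. Hence it is invertible. Let $K=e^{CR}$ bound $\|g'(0)^{-1}\|$ and also $\|g''(u)\|$ for $\|u\|\le1/2$. The map
$$
u\mapsto u-g'(0)^{-1}(g(u)-\Psi(u))
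$$
moves the origin by at most $K\eps$. If $\eps\le1/(8K^3)$, its derivative on the ball $\|u\|\le2K\eps$ has norm at most $K(2K^2\eps+2\eps)\le1/2$. So it is a contraction of this ball. In the real case, its iterations starting from zero are real.
\end{proof}

Next we move zeros by means of quotients of canonical products, a classical device of nonharmonic Fourier analysis (see \cite{Young}). Estimates similar to part (c) below can be found in \cite{But22}.

\begin{lem}\label{lem:prod}
Let $J\subset\mathbb N_0$, let $\{v_n\}_{n\in J}$ and $\{w_n\}_{n\in J}$ satisfy \eqref{reg}, and put
$r(z)=\prod_{n\in J}\frac{z-w_n}{z-v_n}$.

{\rm(a)} $|r^{\pm1}|\le e^{CR}$ for $\im\la\ge\tau$.

{\rm(b)} If $F$ is entire of type at most $\sigma\le2$ and $rF$ is entire, then $rF$ has type at most $\sigma$. If, moreover, $F\in\PW_\sigma$, then $rF\in\PW_\sigma$ and $\|rF\|\le e^{CR}\|F\|$.

{\rm(c)} $\|\la(r-1)\|_{L_2(\ell)}\le e^{CR}(\eps+\eps^2)$, where $\eps=\|\{v_n-w_n\}\|_{l_2(J)}$.
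\end{lem}

\begin{proof}
Write $r=\prod(1+\theta_n)$, where $\theta_n=c_n/(z-v_n)$, $c_n=v_n-w_n$. If $\delta(z)\ge8AR^2$, then $|\theta_n|\le1/2$, and $\sum|\theta_n|\le CR^2\delta(z)^{-1/2}$ by \eqref{sums}. Since $\delta(z)\ge\tau^2$ for $\im\la\ge\tau$, we obtain (a). We also see that $r\to1$ uniformly on $\Sigma_n$ as $n\to\infty$. So (b) follows from the maximum principle, (a) and \eqref{planch}.

On $\ell$ we have
$$
\sum_n|z-z_n^0|^{-2}\le|\la|^{-2}\sum_n\bigl(|\la-\la_n^0|^{-2}+|\la+\la_n^0|^{-2}\bigr)\le C|\la|^{-2}.
$$
Hence $\sum|\theta_n|\le C\min(R,\eps/|\la|)$ and $|r-1-\sum\theta_n|\le e^{CR}\eps^2|\la|^{-2}$. Replacing $v_n$ by $z_n^0$ in the denominators changes $\sum\theta_n$ by at most $CR^2\eps|\la|^{-2}$. Finally,
$$
\la\sum_n\frac{c_n}{z-z_n^0}=-i\int_0^\infty e^{i\la t}\sum_nc_n\cos\la_n^0t\,dt.
$$
The numbers $\la_n^0$ are separated, so the last sum has $L_2$-norm at most $C\eps$ on every interval of unit length. By Plancherel's theorem, the right-hand side has norm at most $C\eps$ in $L_2(\ell)$. This proves (c).
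\end{proof}

For a sequence $\Lambda=\{z_n\}_{n\in I}$, denote by $Z(\Lambda)$ the subspace of the functions from $\PW_2$ that vanish on $\Lambda$. The following lemma is the key step. It requires no separation of the points $z_n$.

\begin{lem}\label{lem:key}
Let $\Lambda$ be any complex sequence satisfying \eqref{reg}.

{\rm(a)} $Z(\Lambda)\cap\PW_{2d}=\{0\}$ if and only if $\mathcal C_I$ is complete.

{\rm(b)} If $\mathcal C_I$ is a frame, $G\in\PW_{2d}$, $F\in\PW_2$ and $G-F\in Z(\Lambda)$, then $\|G\|\le e^{CR}\|F\|$.

{\rm(c)} If $\mathcal C_I$ is a Riesz sequence, there is a linear operator $\Pi\colon\PW_2\to\PW_{2d}$ with $\|\Pi\|\le e^{CR}$, such that $F-\Pi F\in Z(\Lambda)$ for all $F$. For real $\Lambda$, it can be chosen to map real functions to real functions.
\end{lem}

\begin{proof}
Let $Z^0=Z(\{z_n^0\}_{n\in I})$ and $r=\prod_{n\in I}(z-z_n)/(z-z_n^0)$. By Lemma~\ref{lem:prod}(b), multiplication by $r$ is an isomorphism of $Z^0$ onto $Z(\Lambda)$, bounded by $e^{CR}$ together with its inverse. It maps $Z^0\cap\PW_{2d}=\ker\mathcal E$ onto $Z(\Lambda)\cap\PW_{2d}$, which gives (a).

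For $F=\int_0^2f(t)\cos\la t\,dt$, put $\Theta F=f|_{(2d,2)}$, so that $\ker\Theta=\PW_{2d}$. We claim that there is an invertible operator $T$ in $L_2(2d,2)$ with
\begin{equation}\label{tail}
\Theta(rF)=T\Theta F\quad\text{for }F\in Z^0,\qquad\|T^{\pm1}\|\le e^{CR}.
\end{equation}
Let $H^2$ be the Hardy space in the half-plane $\im\la>\tau$, and let $\mathcal H_\sigma=e^{-i\sigma\la}H^2$ with the norm of $L_2(\ell)$. This space consists of the functions $\frac12\int_{-\infty}^\sigma f(t)e^{-i\la t}dt$ with $e^{\tau t}f\in L_2$. In particular, $\PW_2\subset\mathcal H_2$. Restriction of $f$ to $(2d,2)$ identifies the quotient $\mathcal H_2/\mathcal H_{2d}$ with $L_2(2d,2)$, and the norms agree up to a factor $e^{CR}$. By Lemma~\ref{lem:prod}(a), multiplication by $r^{\pm1}$ preserves both $\mathcal H_2$ and $\mathcal H_{2d}$ and has norm at most $e^{CR}$. The operator induced by $r$ on the quotient is the required $T$.

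For $f\in L_2(2d,2)$, write $F_f=\int_{2d}^2f(t)\cos\la t\,dt$. By Bessel's inequality, $\|\{F_f(z_n^0)\}\|_{l_2}\le C\|f\|$.

(b) Let $H\in Z^0$ and $f=\Theta H$. Then $H-F_f\in\PW_{2d}$ and $\mathcal E(H-F_f)=-\{F_f(z_n^0)\}$. The frame inequality gives $\|H\|\le C\|\Theta H\|$. By \eqref{tail}, $\|H\|\le e^{CR}\|\Theta H\|$ for all $H\in Z(\Lambda)$. Apply this to $H=G-F$, noting that $\Theta H=-\Theta F$.

(c) Let $\mathcal E^+$ be a bounded right inverse of $\mathcal E$. The operator $V^0f=F_f-\mathcal E^+\{F_f(z_n^0)\}$ is a bounded right inverse of $\Theta$ with values in $Z^0$. By \eqref{tail}, $V=rV^0T^{-1}$ is a right inverse of $\Theta$ with values in $Z(\Lambda)$, and $\|V\|\le e^{CR}$. Put $\Pi F=F-V\Theta F$. For real $\Lambda$, the space $Z(\Lambda)$ is invariant under the map $F\mapsto F^\sharp$, $F^\sharp(z)=\overline{F(\bar z)}$. So $\Pi F$ can be replaced by $\frac12(\Pi F+(\Pi F^\sharp)^\sharp)$.
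\end{proof}

\bigskip

{\large\bf 4. Local solvability and stability}

\bigskip

Here we prove Theorem~\ref{thm:main}. Objects related to $\tilde S$ are marked with a tilde. In particular, $\tilde\Lambda=\{\tilde z_n\}_{n\in I}$ is defined by \eqref{asympt}. The next lemma collects the errors in all the components of the data into one function.

\begin{lem}\label{lem:E}
Let $(L,S)\in\mathfrak B_R$, and let $\tilde S$ be any data with $\rho:=\rho(S,\tilde S)\le1$. Let $\hat L\in B_{2R}$ be the problem with the potential $q_1$ on $(0,d)$ and with the parameters $\tilde q_2,\tilde h_2,\tilde a_2,\tilde\om_1$. Then there is $E\in\PW_1$, such that $\|E\|\le e^{CR}\rho$ and $\hat\Delta-E$ vanishes on $\tilde\Lambda$. If $L$ and $\tilde S$ are real, so is $E$.
\end{lem}

\begin{proof}
Note that $\|L-\hat L\|\le\rho$ and $|\tilde z_n-z_n|\le C\rho$. Take $N=\lceil C_0(4R)^2\rceil$. For a problem from $B_{4R}$, let $P$ be the monic polynomial whose roots are its $N+1$ eigenvalues inside $\Sigma_N$. The coefficients of $P$ are holomorphic functions of the problem, and so are the simple eigenvalues in $D_n$, $n>N$. By Lemmas~\ref{lem:eig} and~\ref{lem:prod}(c), the maps
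$$
L\mapsto\la(P/P^0-1)\in L_2(\ell),\qquad L\mapsto\{\be_n\}_{n>N}\in l_2
$$
are bounded by $e^{CR}$ on $B_{4R}$. Hence they are holomorphic, and they are Lipschitz on $B_{2R}$ with the constant $e^{CR}$. Since $|P^0/\hat P|\le e^{CR}$ on $\ell$, we get
\begin{equation}\label{direct}
\|\la(P/\hat P-1)\|_{L_2(\ell)}+\|\{\be_n-\hat\be_n\}_{n>N}\|_{l_2}\le e^{CR}\rho.
\end{equation}
Put
$$
r_1=\frac P{\hat P},\qquad r_2=\prod_{n\in I,\,n\le N}\frac{z-\tilde z_n}{z-z_n},\qquad r_3=\prod_{n\in I,\,n>N}\frac{z-\tilde z_n}{z-\hat z_n}.
$$
The function $\hat\Delta r_1r_2r_3$ is entire and vanishes on $\tilde\Lambda$. By Lemma~\ref{lem:prod}(b), its type is at most $1$. For $n>N$, we have $\tilde z_n-\hat z_n=\tilde\be_n-\hat\be_n$. So \eqref{direct} and Lemma~\ref{lem:prod} show that $|r_j|\le e^{CR}$ on $\ell$ and $\|\la(r_j-1)\|_{L_2(\ell)}\le e^{CR}\rho$ for $j=1,2,3$. As $|\hat\Delta|\le e^{CR}|\la|$ on $\ell$, the function $E=\hat\Delta(1-r_1r_2r_3)$ has the required properties.
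\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\it Step 1: uniqueness.} If $L$ and $L_u$ are solutions for the same data, then $g(u)\in Z(\Lambda)\cap\PW_{2d}$ by \eqref{main}. For complete $\mathcal C_I$, Lemmas~\ref{lem:key}(a) and~\ref{lem:g}(a) give $u=0$.

If $\mathcal C_I$ is incomplete, take a nonzero $G\in Z(\Lambda)\cap\PW_{2d}$. By Lemma~\ref{lem:g}(b), the equation $g(u)=tG$ is solvable for all small $t$. Then $U\Delta_u$ vanishes on $\Lambda$, while $U(z_n)\ne0$ by \eqref{wr}. So all these problems $L_u$ are solutions.

\smallskip

{\it Step 2: stability.} Let $\mathcal C_I$ be a frame. For $\rho>1$, the estimate \eqref{est} is trivial. For $\rho\le1$, take $\hat L$ and $E$ from Lemma~\ref{lem:E}. In this step and the next one, $g$, $U_u$ and $\Delta_u$ are constructed from $\hat L$. The main equation becomes
\begin{equation}\label{main2}
g(u)+U_uE=\hat U\Delta_u-U_u(\hat\Delta-E).
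\end{equation}
For $\hat L_u\in B_{4R}$, the function $U_u$ has type at most $1$ and is bounded by $e^{CR}$ for real $\la$. So $U_uE\in\PW_2$ and $\|U_uE\|\le e^{CR}\rho$.

We have $\tilde L=\hat L_u$ with $u=\tilde q_1-q_1$. For this $u$, the right-hand side of \eqref{main2} vanishes on $\tilde\Lambda$. Lemma~\ref{lem:key}(b) gives $\|g(u)\|\le e^{CR}\rho$, and Lemma~\ref{lem:g}(a) gives $\|u\|_{L_2}\le e^{CR}\rho$. Since $|h_1-\tilde h_1|\le|\om_1-\tilde\om_1|+\|u\|_{L_2}$, we obtain \eqref{est}.

\smallskip

{\it Step 3: local solvability.} Let $\mathcal C_I$ be a Riesz sequence, and let $\Pi$ be the operator of Lemma~\ref{lem:key}(c) for $\tilde\Lambda$. If $\rho\le e^{-CR}$, then by Lemma~\ref{lem:g}(b) the equation
$$
g(u)=-\Pi(U_uE)
$$
has a solution with $\|u\|_{L_2}\le e^{CR}\rho$. For this solution, the left-hand side of \eqref{main2} vanishes on $\tilde\Lambda$, and hence so does $\hat U\Delta_u$. If $\hat U(\tilde z_n)=0$ for some $n$, then \eqref{wr} gives
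$$
1=|\hat\Delta(\tilde z_n)\hat s(1,\tilde z_n)|=|E(\tilde z_n)\hat s(1,\tilde z_n)|\le e^{CR}\rho,
$$
because $|\im\sqrt{\tilde z_n}|\le CR$. This is impossible if the constant in the condition $\rho\le e^{-CR}$ is large enough. Therefore $\Delta_u$ vanishes on $\tilde\Lambda$, and $\tilde L=\hat L_u$ is a solution satisfying \eqref{est}.

Suppose that $(L,S)$ is self-adjoint and $\tilde S$ is real. Then $u$ is real, and only the numbering has to be checked. For an eigenvalue $z$ of any real problem from $B_{4R}$,
$$
-U(z)\dot\Delta(z)=\int_0^1\vv^2(x,z)\,dx\ge e^{-CR}.
$$
The inequality follows from \eqref{first} if $|\la|\ge CR^{3/2}$, and from $\vv(0)=1$, $|\vv'|\le e^{CR}$ otherwise. Thus $|\dot\Delta(z)|\ge e^{-CR}$, while $|\ddot\Delta|\le e^{CR}$ within distance $1$ of $z$. So the gaps between eigenvalues are at least $e^{-CR}$. Moreover, the normalized eigenfunctions are bounded by $e^{CR}$. By the first-order perturbation formula, the $n$-th eigenvalue moves by at most $e^{CR}\rho$ along the segment from $L$ to $\tilde L$. Since $|\tilde z_n-z_n|\le C\rho$, the eigenvalue $\tilde z_n$ of $\tilde L$ is the $n$-th one, after one more increase of the constant in the condition on $\rho$.

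\smallskip

It remains to prove the negative assertions of (ii) and (iii). From now on in this proof, constants may depend on $L$. Note that, whenever $w_n-z_n^0$ is bounded,
\begin{equation}\label{close}
G(w_n)=G(z_n^0)+O\bigl(\|G\|/(n+1)\bigr),\qquad G\in\PW_2.
\end{equation}
Also $c\le|U(z_n)|\le C$ by \eqref{wr} and \eqref{gron}, and the same holds for $U^0(z_n^0)$.

\smallskip

{\it Step 4: necessity of the frame property.} Suppose that $\mathcal C_I$ is not a frame. By Step 1, we may assume that it is complete. Then the range of $\mathcal E$ is not closed. By \eqref{close}, the operator $G\mapsto\{G(z_n)\}_{n\in I}$ is a compact perturbation of $\mathcal E$. Hence it is not upper semi-Fredholm, that is, it is not bounded from below on any closed subspace of finite codimension.

Fix a large $N$. For any $\eta>0$, we can find $G\in\PW_{2d}$ with $\|G\|=1$ and $\|\{G(z_n)\}\|_{l_2(I)}\le\eta$, which vanishes on $\{z_n\}_{n\in I,\,n\le N}$. For small $t>0$, solve $g(u)=tG$. Then $ct\le\|u\|_{L_2}\le Ct$. By \eqref{main}, $\Delta_u$ vanishes on $\{z_n\}_{n\in I,\,n\le N}$, and $|\Delta_u(z_n)|\le Ct|G(z_n)|$ for $n>N$. Put $\tilde z_n=z_n$ for $n\le N$, and let $\tilde z_n$ be the eigenvalue of $L_u$ in $D_n$ for $n>N$. This is a subspectrum of $L_u$. By \eqref{lip}, $\rho(S,\tilde S)\le Ct\eta\le C\eta\|u\|_{L_2}$, as required.

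\smallskip

{\it Step 5: necessity of the Riesz sequence property.} Suppose that $\Lambda$ is a subspectrum of $L$ and that, for every small $\{c_n\}\in l_2(I)$, the sequence $w_n=z_n+c_n$ is a subspectrum of some $L_u$. For $G=g(u)$, the main equation gives $G(w_n)=-U_u(w_n)\Delta(w_n)$. By \eqref{first} and \eqref{close},
$$
G(z_n^0)=-U^0(z_n^0)\dot\Delta^0(z_n^0)\,c_n+O\bigl(1/(n+1)\bigr),
$$
where the last constant may depend on $u$. The coefficients of $c_n$ are bounded and bounded away from zero. So the operator $(G,\{b_n\})\mapsto\mathcal EG+\{b_n/(n+1)\}$ maps $\PW_{2d}\oplus l_\infty(I)$ onto $l_2(I)$. Its second term is compact, and a compact perturbation of a surjection has closed range. Thus $\mathcal E$ has closed range.

Now fix $m\in I$. Take $c_n=0$ for $n\ne m$, and choose $c_m$ so that $w_m$ is not an eigenvalue of $L$. Then $u\ne0$, so $G\ne0$, and $G$ vanishes on $\{z_n\}_{n\in I\setminus\{m\}}$. By Lemma~\ref{lem:key}(a) for the set $I\setminus\{m\}$, some nonzero function from $\PW_{2d}$ vanishes on $\{z_n^0\}_{n\in I\setminus\{m\}}$. After division by a power of $z-z_m^0$, it is nonzero at $z_m^0$. Hence the range of $\mathcal E$ contains all finitely supported sequences, and $\mathcal E$ is surjective.
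\end{proof}

\bigskip

{\large\bf 5. Global solvability}

\bigskip

This section contains the proof of Theorem~\ref{thm:glob}. Consider the affine space $\mathcal A$ of the pairs
$$
\eta_1=\cos\la d+\frac1\la\int_0^dK_1(t)\sin\la t\,dt,\qquad
\eta_2=-\la\sin\la d+\int_0^dK_2(t)\cos\la t\,dt,
$$
with arbitrary complex $K_1,K_2\in L_2(0,d)$ and with the $L_2$-metric on $(K_1,K_2)$. Call a pair {\it realizable} if it equals $(\vv_1(d,z),\vv_1'(d,z))$ for some complex $q_1\in L_2(0,d)$ and $h_1$. By \eqref{repr}, this forces $\om_1=0$. The proof of the next lemma uses the classical double Darboux transformation (cf. \cite{PT87}).

\begin{lem}\label{lem:dense}
Realizable pairs are dense in $\mathcal A$.
\end{lem}

\begin{proof}
Let $\mu_k=(\pi(k+\frac12)/d)^2$ and $\nu_k=(\pi k/d)^2$. Replace $K_1$ and $K_2$ by partial sums of their Fourier series in $\{\sin\sqrt{\mu_k}\,t\}_{k\ge0}$ and $\{\cos\sqrt{\nu_k}\,t\}_{k\ge0}$, respectively. Integration shows that the pairs
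$$
\eta_1=\cos\la d\prod_{k=0}^p\frac{z-\mu_k'}{z-\mu_k},\qquad
\eta_2=-\la\sin\la d\prod_{k=0}^p\frac{z-\nu_k'}{z-\nu_k}
$$
are dense in $\mathcal A$. They depend continuously on the complex numbers $\mu_k',\nu_k'$. The pair $(\cos\la d,-\la\sin\la d)$ is realizable, and we can move its zeros one at a time. So it suffices to prove the following: if $\mu$ is a zero of one component of a realizable pair, then for almost all $w\in\mathbb C$ multiplication of this component by $(z-w)/(z-\mu)$ gives a realizable pair.

Put $f=\vv_1(\cdot,\mu)$. Let $\chi$ solve $-\chi''+q_1\chi=w\chi$, with $(\chi(d),\chi'(d))=(1,0)$ if $f(d)=0$, and $(\chi(d),\chi'(d))=(0,1)$ if $f'(d)=0$. Set $W(x,w)=f\chi'-f'\chi$, so that $W'=(\mu-w)f\chi$. Suppose that $W(\cdot,w)$ has no zeros on $[0,d]$, and define
$$
v=\frac\chi W,\qquad\tilde q_1=q_1-2\Bigl(\frac{W'}W\Bigr)',\qquad
\tilde\vv_1(x,z)=\vv_1(x,z)+(w-\mu)v(x)\int_0^xf(t)\vv_1(t,z)\,dt.
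$$
Differentiation gives $-v''+\tilde q_1v=\mu v$, and then $-\tilde\vv_1''+\tilde q_1\tilde\vv_1=z\tilde\vv_1$. Moreover, $\tilde\vv_1(0)=1$, and $\tilde h_1:=\tilde\vv_1'(0)=h_1+(w-\mu)v(0)$ does not depend on $z$. The integral equals $(f\vv_1'-f'\vv_1)/(\mu-z)$. Substituting $x=d$, we find that the chosen component is multiplied by $(z-w)/(z-\mu)$ and the other one is unchanged.

It remains to estimate the set of excluded $w$. The function $W(x,\mu)$ is a nonzero constant, so $W(x,\cdot)$ is a nonzero entire function for every $x$. Hence each zero $(x,w)$ of $W$ satisfies $\partial_w^jW=0$, $\partial_w^{j+1}W\ne0$ for some $j\ge0$. By the implicit function theorem, the excluded values of $w$ are covered by countably many $C^1$-curves $w=w(x)$. So they have planar measure zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glob}]
The set is open by Theorem~\ref{thm:main}(iii). Adding a constant to $q$ on $(0,1)$ only shifts the spectrum, so in proving density we may assume $\om_1=0$. Take a problem $L$ with the given $q_2,h_2,a_2,\om_1$ and its subspectrum $\Lambda$. By Theorem~\ref{thm:main}(iii), we may assume that the terms of $\Lambda$ are distinct. It is enough to approximate sequences $\{w_n\}_{n\in I}$ that coincide with $\Lambda$ outside a finite set $J\subset I$.

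Let $m\in J$. Since $\mathcal E$ is surjective, $\mathcal C_{I\setminus\{m\}}$ is incomplete. Lemma~\ref{lem:key}(a) and division by a power of $z-z_m$ give $G_m\in\PW_{2d}$ with $G_m(z_m)\ne0$ and $G_m(z_n)=0$ for $n\in I\setminus\{m\}$. Solve $g(u_m)=tG_m$ with a small $t\ne0$. By \eqref{main}, the function $\Delta_{u_m}$ is also zero at $z_n$, $n\in I\setminus\{m\}$, and nonzero at $z_m$. Therefore
$$
\det\bigl[(\Delta_{u_m}-\Delta)(w_n)\bigr]_{m,n\in J}
$$
is an entire function of $\{w_n\}_{n\in J}$, which is nonzero at $\{z_n\}_{n\in J}$. After an arbitrarily small change of $\{w_n\}_{n\in J}$, this determinant is nonzero and all $w_n$ are distinct. Then there are numbers $c_m$, such that
$$
\Delta^*=\Delta+\sum_{m\in J}c_m(\Delta_{u_m}-\Delta)
$$
vanishes at all $w_n$, $n\in I$.

The function $\Delta^*$ is an affine combination of characteristic functions. So it is given by \eqref{char} with some pair from $\mathcal A$ in place of $(\vv_1(d),\vv_1'(d))$, and $\Delta^*-\Delta\in\PW_1$. By Lemma~\ref{lem:dense} and \eqref{char}, there are problems $L^{(k)}$ with the given $q_2,h_2,a_2,\om_1$, such that $\Delta^{(k)}-\Delta^*\to0$ in $\PW_1$.

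The differences $\Delta^{(k)}-\Delta$ are bounded in $\PW_1$. In $D_n$ they are $O(1)$ and their derivatives are $O(1/n)$, uniformly in $k$. Hence there is $N>\max J$, independent of $k$, such that for $n>N$ the function $\Delta^{(k)}$ has one zero $z_n^{(k)}$ in $D_n$ and satisfies \eqref{lip}. Using \eqref{close} and Bessel's inequality, we get
$$
\sum_{n\in I,\,n>N}|z_n^{(k)}-w_n|^2\le C\sum_{n\in I,\,n>N}|(\Delta^{(k)}-\Delta^*)(w_n)|^2\to0.
$$
For the finitely many $n\in I$ with $n\le N$, Hurwitz's theorem provides zeros $z_n^{(k)}\to w_n$. For large $k$, all the chosen zeros are distinct. They form subspectra of $L^{(k)}$, which converge to $\{w_n\}$ in the metric of $l_2(I)$.
\end{proof}

The exceptional set in Theorem~\ref{thm:glob} need not be empty. Let $d=1/2$, $I=\mathbb N_0$, and take real data with $z_0=z_1$. A solution would be unique, hence real, and so it would have a simple spectrum. Thus there is no solution. By Theorem~\ref{thm:glob}, these data are a limit of solvable data, and by Theorem~\ref{thm:main}(iii) the corresponding solutions leave every set $B_R$. Consequently, the a priori bound on $L$ and $\tilde L$ in Theorem~\ref{thm:main}(ii) cannot be replaced by a bound on the norm of the data.

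\bigskip

{\large\bf 6. Sharpness of the constants}

\bigskip

Both examples in this section are potential wells with depth of order $R^2$ and width of order $R^{-1}$. The first well is reflectionless, so its position hardly affects the spectrum. The second one keeps an eigenfunction away from the unknown part of the interval. All the problems below are real, their eigenvalues are numbered increasingly, and $y_n$ are the real normalized eigenfunctions of $L$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) Put $k=R/2$, $h_1=h_2=a_2=0$, $q_2=0$ and
$$
f(x)=\frac1{\cosh k(x-d/2)},\qquad q_1=-2k^2f^2,\qquad u=q_1'.
$$
Then $-f''+q_1f=-k^2f$, $\|q_1\|_{L_2}^2\le16k^3/3<R^3$, $\int_0^du\,dx=0$, and $\|u\|_{L_2}\ge1$ for large $k$. For small real $t$, the problem $L_{tu}$ lies in $B_R$ and has $h_1=0$. Its sequence $\{\be_n\}_{n\ge0}$ is a differentiable function of $t$ with values in $l_2$: see the proof of Lemma~\ref{lem:E} for $n>N$, and recall that all the eigenvalues are simple. The derivative at $t=0$ has the components $p_n=\int_0^duy_n^2\,dx$. It suffices to show that $\|\{p_n\}\|_{l_2}\le Ce^{-ck}$.

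The function $V=f'y_n-fy_n'$ satisfies $V'=(z_n+k^2)fy_n$ on $(0,d)$. Hence
$$
\int_0^d(f^2)'y_n^2\,dx=\frac12f^2y_n^2\Big|_0^{d-0}+\int_0^dfy_nV\,dx
=\frac12f^2y_n^2\Big|_0^{d-0}+\frac{V(0)+V(d-0)}2\int_0^dfy_n\,dx.
$$
At the endpoints, $f$ and $f'/k$ are $O(e^{-kd/2})$. Since $\|y_n''\|_{L_2(0,d)}\le C(n+k)^2$, we have $|y_n|+|y_n'|\le C(n+k)^2$ on $(0,d)$. Therefore
$$
|p_n|\le C(n+k)^6e^{-kd/2},\qquad n\ge0.
$$
On the other hand, for $n\ge Ck^2$ the estimate \eqref{first} gives $y_n(x)=y_n(0)(\cos\la_nx+O(k^{3/2}/n))$ on $(0,d)$, with $|y_n(0)|\le C$. Using $\int_0^du\,dx=0$ and integrating $u\cos2\la_nx$ by parts, we obtain $|p_n|\le Ck^5/n$. Apply the first bound for $n\le e^{kd/20}$ and the second one for larger $n$. This gives $\|\{p_n\}\|_{l_2}\le Ce^{-ck}$.

(b) Let $m=\min I$, $M=\pi^2(m+1)^2+1$ and $k=M^{-2/3}R$. Put $h_1=h_2=a_2=0$, $q=-Mk^2$ on $(1-1/k,1)$, and $q=0$ elsewhere. Then $L\in B_R$. Comparison with the Dirichlet problem on $(1-1/k,1)$ shows that $-Mk^2\le z_j\le-k^2$ for $0\le j\le m$.

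On $(0,1-1/k)$, the function $y_j$ is proportional to $\vv^0(x,z_j)$. With $\mu=\sqrt{-z_j}$, the latter equals $\cosh\mu x$ for $x<d$ and $b_+(\cosh\mu x+\varkappa\cosh\mu(x-2d))$ for $x>d$. So it lies between $ce^{\mu x}$ and $Ce^{\mu x}$. Since $y_j$ is normalized, $y_j$ and $y_j'$ are $O(e^{-ck})$ on $(0,\frac{1+d}2)$.

Fix a smooth function $\chi$, equal to $0$ on $[0,d]$ and to $1$ on $[\frac{1+d}2,1]$. When $y_0,\dots,y_m$ are replaced by $\chi y_0,\dots,\chi y_m$, their Gram matrix and the matrix of the quadratic form of $L$ change by $O(e^{-ck})$. On the functions $\chi y_j$, the quadratic form does not depend on $q_1$ and $h_1$. By the min-max principle, for a suitable $c$ and large $R$, the $m$-th eigenvalue of {\it every} real problem with the same $q_2,h_2,a_2$ is less than $z_m+e^{-cR}$. It remains to define $\tilde S$ by adding $e^{-cR}$ to $\be_m$.
\end{proof}

\bigskip

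{\large\bf 7. The choice of a subspectrum}

\bigskip

In this section, we discuss which sets $I$ satisfy the conditions of Theorem~\ref{thm:main}. Let $D^-(I)$ and $D^+(I)$ be the limits, as $p\to\infty$, of the infimum and of the supremum over $n\ge0$ of $p^{-1}\#(I\cap[n,n+p))$. By the theorems of Beurling and Kahane (see \cite{Seip}), exponentials with separated real frequencies form a frame in $L_2(-\sigma,\sigma)$ if the lower uniform density of the frequencies exceeds $\sigma/\pi$. They form a Riesz sequence if the upper uniform density is less than $\sigma/\pi$. Applying this to the set $\{\pm\la_n^0\}_{n\in I}$, we see that $\mathcal C_I$ is a frame if $D^-(I)>2d$, and a Riesz sequence if $D^+(I)<2d$. In particular, for $d>1/2$ the solvability assertions hold for every $I$.

The set $I_d$ has the critical density $2d$. Here we need the following result of \cite{Avd74}.

\begin{thm}[Avdonin]\label{thm:Avd}
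Let $\{k+\delta_k\}_{k\in\mathbb Z}$ be a separated real sequence with bounded $\delta_k$. Suppose that, for some $p\in\mathbb N$ and $\theta<1/4$, the mean of any $p$ consecutive numbers $\delta_k$ has modulus at most $\theta$. Then $\{e^{i(k+\delta_k)t}\}_{k\in\mathbb Z}$ is a Riesz basis in $L_2(-\pi,\pi)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Write
$$
n_k=\Bigl\lfloor\frac k{2d}+\frac12\Bigr\rfloor=\frac k{2d}+\eps_k,\quad-\frac12<\eps_k\le\frac12,\qquad2d\la_{n_k}^0=\pi(k+\delta_k),\quad k\ge0.
$$
The numbers $n_k$ strictly increase, since $2d\le1$. So the numbers $k+\delta_k$ are separated, and $\delta_0=0$. By \eqref{phase},
$$
\pi\delta_k+2d\,\alpha(\pi k+\pi\delta_k)=2\pi d\,\eps_k.
$$
The left-hand side is an odd function of $\delta_k$, which depends only on the parity of $k$ and has derivative greater than $\pi(1-d)$. Hence $\delta_k=\phi_j(\eps_k)$ for $k\equiv j\pmod2$, where $\phi_0$ and $\phi_1$ are continuous odd functions and $|\phi_j(1/2)|<d/(1-d)$.

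We claim that the means of $p$ consecutive $\delta_k$ converge, uniformly in the position of the block, to a number $\bar\delta$ with $|\bar\delta|<1/4$. If $d$ is irrational, then $\{\eps_{2k}\}$ and $\{\eps_{2k+1}\}$ are orbits of an irrational rotation. They are equidistributed in $(-1/2,1/2]$ uniformly in the starting point, so $\bar\delta=0$.

If $1/(2d)$ is an irreducible fraction with the denominator $l$, then $\delta_k$ has the period $2l$. In the sum over a period, the terms with the indices $k$ and $2l-k$ cancel unless $\eps_k=1/2$. This exception does not occur for odd $l$, and it occurs twice per period for even $l$. So $\bar\delta=0$ for odd $l$, and $|\bar\delta|<d/(l(1-d))$ for even $l$. The last bound is at most $1/4$: for $l\ge4$ because $d\le1/2$, and for $l=2$ because then $d\le1/3$. The claim is proved.

Put $\delta_{-k}=-\delta_k$. The extended sequence satisfies the hypothesis of Theorem~\ref{thm:Avd} for large $p$. Passing to even functions, we conclude that $\{\cos(k+\delta_k)t\}_{k\ge0}$ is a Riesz basis in $L_2(0,\pi)$. A change of scale turns it into $\mathcal C_{I_d}$.
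\end{proof}

\begin{example}
For $d=1/4$, the set $I_d$ consists of the even numbers, which is the example treated in \cite{YB}. For $d=1/3$, we get $I_d=\{0,2,3,5,6,8,\dots\}$. So, for any $a_1>0$, the eigenvalues $z_n$ with $n\not\equiv1\pmod3$, together with $q_2,h_2,a_2,\om_1$, determine the complex potential on $(0,1/3)$ and $h_1$ with the uniform estimate \eqref{est}. A solution exists for an open dense set of such sequences. If any one of these eigenvalues is omitted, the system $\mathcal C_I$ becomes incomplete, and uniqueness fails for every potential.
\end{example}

\end{document}
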